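\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}

\title[Compactifications of rational homology cells]{Compactifications of rational homology cells, the projective space and the quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth K\"ahler hypersurface with rationally acyclic complement in a compact complex manifold $X$ of even dimension $n$. We show that $X$ is projective space and that $Y$ is a hyperplane or a quadric; $X$ is not assumed to be K\"ahler. For $X$ K\"ahler and $n\equiv 1$ mod $4$, only the hyperplane occurs. For $n\equiv 3$ mod $4$ we prove that the quadric is the only K\"ahler manifold compactifying an integral homology cell by a singular hypersurface with ordinary double points.
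\end{abstract}

\maketitle

\section{Introduction}

Problem 27 of Hirzebruch's list \cite{Hi54} concerns the compactifications $X$ of $\C^n$ whose divisor at infinity $Y$ is irreducible. If $Y$ is smooth and K\"ahler, then $X\simeq\PP_n$ and $Y$ is a hyperplane, by a theorem of Chi Li and Zhou \cite{LZ24}.

Fujita \cite{Fu80} conjectured that only the homology of $X\setminus Y$ matters: the same conclusion should hold whenever $X$ is K\"ahler, $Y$ is smooth and $H_p(Y,\Z)\to H_p(X,\Z)$ is bijective for $p\le 2n-2$. After low-dimensional results of van de Ven \cite{vdV62} and Fujita, this was proved for even $n$ by Peternell \cite{Pe24} and for $n\equiv1$ mod $4$ by Ping Li; see their joint paper \cite{LP25}.

These theorems require integral coefficients, a K\"ahler metric on $X$ and the smoothness of $Y$. We weaken each of the three assumptions, beginning with the first two.

\begin{theorem}\label{thmA}
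Let $X$ be a connected compact complex manifold of dimension $n\ge2$ and let $Y\subset X$ be a smooth connected hypersurface. Suppose that $Y$ is K\"ahler and that
$$H_p(Y,\Q)\to H_p(X,\Q)$$
is an isomorphism for $0\le p\le 2n-2$.
\begin{enumerate}
\item For even $n$ we have $X\simeq\PP_n$, and $Y$ is a hyperplane or a quadric.
\item Let $n\equiv1$ mod $4$, and suppose that the normal bundle of $Y$ is not negative, which is automatic if $X$ is K\"ahler. Then $X\simeq\PP_n$ and $Y$ is a hyperplane.
\item Let $n\equiv3$ mod $4$ and let $X$ be K\"ahler. Unless $Y$ is a hyperplane in $\PP_n$, we have $n\ge7$, the manifold $X$ is Fano of index $\frac{n+1}2$, and $Y$ generates $\Pic(X)$. Moreover, in that case no member of $|Y|$ has an isolated singular point, and none meets $Y$ transversally.
\end{enumerate}
\end{theorem}

The homological assumption holds if $X\setminus Y$ is $\Q$-acyclic, because $H_p(X,Y)\simeq H^{2n-p}(X\setminus Y)$. Both cases in (1) occur, since the complement of a smooth quadric retracts onto real projective space. In dimension three one cannot just assume that $Y$ is K\"ahler: as noted in \cite{LP25}, the blow-up of a point in a complex $S^6$ is a counterexample, and complex structures on $S^6$ have now been constructed, see \cite{En26}.

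Brenton and Morrow \cite{BM78} also assumed only $Y$ to be K\"ahler, and they obtained the projectivity of $X$ under the additional hypothesis that $X$ has no exceptional subvarieties. Wang \cite{Wa26} proved that a projective $X$ is $\PP_n$ if $X\setminus Y$ is \emph{biholomorphic} to the complement of a smooth hypersurface in $\PP_n$. For quadrics and even $n$, Part (1) shows that the rational homology of the complement suffices.

With rational coefficients the assumption often reduces to a condition on the Euler number $e$. The following applies for instance to all toric and all rational homogeneous manifolds of even dimension.

\begin{corollary}\label{corA}
Let $X$ be a projective manifold of even dimension $n\geq 2$ whose odd Betti numbers vanish, and let $Y$ be a smooth ample divisor. Then $e(X\setminus Y)\ge2$, unless $X\simeq\PP_n$ and $Y$ is a hyperplane or a quadric.
\end{corollary}

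Next we allow singularities at infinity. The basic example is the smooth quadric $Q_n$: a tangent hyperplane section has one ordinary double point, and its complement is $\C^n$.

\begin{theorem}\label{thmB}
Let $X$ be a connected compact K\"ahler manifold of odd dimension $n\ge3$. Let $Y\subset X$ be a singular hypersurface all of whose singularities are ordinary double points, and suppose that $H_p(Y,\Z)\to H_p(X,\Z)$ is an isomorphism for $0\le p\le2n-2$. Then $Y$ has exactly one singular point and $Y^n=2$.
\begin{enumerate}
\item If $n\equiv3$ mod $4$, then $X\simeq Q_n$ and $Y$ is a tangent hyperplane section.
\item If $n\equiv1$ mod $4$, then either the same holds or $X$ is Fano of index $\frac{n+1}2$.
\end{enumerate}
\end{theorem}

Together with \cite{LZ24} for smooth $Y$, this settles a further case of Hirzebruch's problem.

\begin{corollary}
Let $n\equiv3$ mod $4$. A compact K\"ahler manifold which compactifies $\C^n$ by a hypersurface with at worst ordinary double points is $\PP_n$ or $Q_n$.
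\end{corollary}

We are not able to exclude the index $\frac{n+1}2$ in Theorem \ref{thmA}(3) or in Theorem \ref{thmB}(2). In particular, we do not prove Fujita's conjecture for $n\equiv3$ mod $4$.

The computation of the cohomology ring follows Fujita \cite{Fu80}. The idea of applying the Libgober--Wood formula to both $X$ and $Y$, which leaves two values for $c_1(X)$, is Peternell's \cite{Pe24}. In \cite{Pe24} and \cite{LP25} the second value is excluded by means of the integral cohomology ring and the homotopy type of $X$, which are not available in Theorem \ref{thmA}. The main new steps are Propositions \ref{positive}, \ref{quadric}, \ref{parity} and \ref{signature}.

\section{Proof of Theorem \ref{thmA}}

Throughout, $L=\sO_X(Y)$ and $x=c_1(L)$, and $s\in H^0(X,L)$ is an equation of $Y$. Classes of top degree are identified with numbers. In this section cohomology has rational coefficients unless stated otherwise, and $N=L|_Y$.

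For a compact complex manifold $Z$ of dimension $d$ put $\chi_y(Z)=\sum_p\chi(\Omega_Z^p)\,y^p$. By the Riemann--Roch theorem, which needs no K\"ahler assumption, this is a combination of Chern numbers. Its values at $y=-1$ and $y=1$ are the Euler number and the signature $\sigma(Z)$. We use the following identity of polynomials in the Chern classes, due to Libgober and Wood \cite{LW90}:
\begin{equation}\label{LW}
\frac{d^2\chi_y}{dy^2}\Big|_{y=-1}=\frac{d(3d-5)}{12}\,c_d+\frac16\,c_1c_{d-1}.
\end{equation}
Thus $\chi_y$ determines $c_d$ and $c_1c_{d-1}$. We also use the theorem of Kobayashi and Ochiai \cite{KO73}: if $A$ is ample on $Z$ and $K_Z^{-1}\simeq A^{d+1}$, resp.\ $K_Z^{-1}\simeq A^{d}$, then $(Z,A)\simeq(\PP_d,\sO(1))$, resp.\ $(Q_d,\sO(1))$.

\begin{lemma}\label{b1}
A compact K\"ahler manifold of dimension at least two with $b_2=1$ has $b_1=0$.
\end{lemma}

\begin{proof}
A non-zero holomorphic $1$-form $\alpha$ would give a non-zero class $[i\alpha\wedge\bar\alpha]$ of square zero. Such a class is not a multiple of a K\"ahler class.
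\end{proof}

Let now $X$ and $Y$ satisfy the assumptions of Theorem \ref{thmA}.

\begin{proposition}\label{ring}
We have $H^*(X)=\Q[x]/(x^{n+1})$ and $H^*(Y)=\Q[x]/(x^n)$. One of $N$ and $N^{-1}$ is ample. If $X$ is K\"ahler, then $L$ is ample. If $n=2$, then $X$ is K\"ahler.
\end{proposition}

\begin{proof}
Multiplication by $x$ is the composition
\begin{equation}\label{mult}
H^p(X)\to H^p(Y)\xrightarrow{\cap[Y]}H_{2n-2-p}(Y)\to H_{2n-2-p}(X)\simeq H^{p+2}(X),
\end{equation}
so it is bijective for $0\le p\le2n-2$. For the first assertion it remains to see that $b_1(X)=b_1(Y)$ is zero. If $n\ge3$, apply Lemma \ref{b1} to $Y$. If $n=2$, then $b_1(X)$ is even, so $X$ is K\"ahler \cite[IV.3.1]{BHPV04}, and the lemma applies to $X$.

A K\"ahler class on $Y$ is a real multiple of $x$, so $N$ or $N^{-1}$ is ample by Kodaira's theorem. A K\"ahler class on $X$ is a positive multiple of $x$, because $Y$ is effective.
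\end{proof}

\begin{proposition}\label{positive}
If $n$ is even, then $N$ is ample.
\end{proposition}

\begin{proof}
Let $n=2k$. Serre duality gives $\chi(\Omega^p_X)=\chi(\Omega_X^{n-p})$, and hence Hirzebruch's congruence
$$\sigma(X)-(-1)^ke(X)=2\sum_{p\not\equiv k\ (2)}\chi(\Omega_X^p)\equiv0\pmod4.$$
Since $e(X)=2k+1$, we get $\sigma(X)\equiv1$ mod $4$. By Proposition \ref{ring}, $\sigma(X)$ is the sign of $x^n=c_1(N)^{n-1}$. So this number is positive. As $n-1$ is odd, $N^{-1}$ is not ample.
\end{proof}

Therefore $N$ is ample in all three parts of the theorem, and we assume this for the rest of the section. Define $r\in\Q$ by $c_1(X)=rx$.

\begin{proposition}\label{basic}\
\begin{enumerate}
\item $X$ is Moishezon, and $X$ and $Y$ have the Hodge numbers of $\PP_n$ and $\PP_{n-1}$.
\item If $A$ is a line bundle such that $c_1(A)$ is a positive multiple of $x$, then $H^q(X,K_X\otimes A)=0$ for $q>0$.
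\item $r=n+1$ or $r=\frac{n+1}2$.
\item A line bundle on $X$ is determined by its class in $H^2(X,\Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $k\gg0$ we have $H^1(Y,N^k)=0$. So the maps $H^1(X,L^{k-1})\to H^1(X,L^k)$ are surjective, and therefore eventually bijective. Then $H^0(X,L^k)\to H^0(Y,N^k)$ is surjective, and $L^k$ is globally generated for large $k$. The associated morphism is generically finite because $x^n>0$. Hence $X$ is Moishezon, so Hodge decomposition and Hodge symmetry hold on $X$ \cite{Ue75}. The Hodge numbers now follow from Proposition \ref{ring}.

(2) Let $\mu\colon\hat X\to X$ be a modification with $\hat X$ smooth and projective. By the above, $\mu^*A$ is nef and big. Apply the Kawamata--Viehweg vanishing theorem on $\hat X$ and use $R\mu_*K_{\hat X}=K_X$.

(3) This is the computation of \cite{Pe24}. Put $a=x\cdot c_{n-1}(X)$ and $b=c_1(N)\cdot c_{n-2}(Y)$. From $c(X)|_Y=c(Y)(1+x)$, Part (1) and Equation \eqref{LW} we get
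$$a=n+b,\qquad ra=\tfrac12n(n+1)^2,\qquad(r-1)b=\tfrac12(n-1)n^2.$$
Eliminating $a$ and $b$ gives $(r-n-1)(2r-n-1)=0$.

(4) Suppose that $c_1(T)=0$ in $H^2(X,\Q)$. Since $r>0$, Part (2) and Riemann--Roch give $h^0(T)=\chi(T)=\chi(\sO_X)=1$. The same holds for $T^{-1}$, so $T$ is trivial.
\end{proof}

We do not know yet that $X$ is projective. The following remark replaces the Kobayashi--Ochiai theorem on $X$.

\begin{lemma}\label{etale}
Let $H$ be a globally generated line bundle on $X$ with $h^0(H)=n+1$, $c_1(H)^n>0$ and $K_X\simeq H^{-n-1}$. Then $(X,H)\simeq(\PP_n,\sO(1))$.
\end{lemma}

\begin{proof}
The morphism $X\to\PP_n$ given by $H$ is generically finite. Its Jacobian is a non-zero section of $K_X\otimes H^{n+1}\simeq\sO_X$. So it is \'etale, and hence an isomorphism.
\end{proof}

\begin{proposition}\label{hyperplane}
If $r=n+1$, then $X\simeq\PP_n$ and $Y$ is a hyperplane.
\end{proposition}

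\begin{proof}
We have $K_X\simeq L^{-n-1}$ and $K_Y\simeq N^{-n}$, so $(Y,N)\simeq(\PP_{n-1},\sO(1))$. Since $H^1(\sO_X)=0$, all sections of $N$ extend to $X$. Thus $L$ is globally generated with $h^0(L)=n+1$, and Lemma \ref{etale} applies.
\end{proof}

\begin{proposition}\label{quadric}
If $n$ is even and $r=\frac{n+1}2$, then $X\simeq\PP_n$ and $Y$ is a quadric.
\end{proposition}

\begin{proof}
The line bundle $H=K_X^{-1}\otimes L^{-n/2}$ has class $x/2$. By Proposition \ref{basic}(4),
$$L\simeq H^2,\qquad K_X\simeq H^{-n-1}.$$
For $n=2$ the bundle $H$ is ample by Proposition \ref{ring}, and we conclude by \cite{KO73}.

Let $n\ge4$. By adjunction and \cite{KO73}, $(Y,H|_Y)\simeq(Q_{n-1},\sO(1))$. The bundle $H^{-1}$ has no sections, since $L^{-1}$ has none, and $H^1(X,H^{-1})=0$ by Proposition \ref{basic}(2). Therefore $V=H^0(X,H)$ restricts isomorphically onto $H^0(Y,\sO(1))$. So $V$ has a basis $z_0,\dots,z_n$ with
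$$z_0^2+\dots+z_n^2=\lambda s,\qquad\lambda\in\C.$$
By Lemma \ref{etale} it suffices to show that $V$ has no base point. Suppose that $o$ is one. Then $o\notin Y$, and hence $\lambda=0$.

For $v_1,\dots,v_n\in V$ set
$$J(v_1\wedge\dots\wedge v_n)=s^{\frac n2+1}\;d\Big(\frac{v_1}{\sqrt s}\Big)\wedge\dots\wedge d\Big(\frac{v_n}{\sqrt s}\Big).$$
As $n$ is even, this does not depend on the local choice of $\sqrt s$. Expanding in a local frame of $H$, one sees that it extends holomorphically across $Y$, where it equals
$$-\tfrac12\,v_1^n\;ds\wedge d(v_2/v_1)\wedge\dots\wedge d(v_n/v_1).$$
We obtain a linear map
$$J\colon{\textstyle\bigwedge^n}V\to H^0(X,K_X\otimes H^{n+2})\simeq V.$$
If the $v_i$ are linearly independent, then $(v_1:\dots:v_n)$ maps $Y$ dominantly to $\PP_{n-1}$, because $Y$ is not a cone. So $J(v_1\wedge\dots\wedge v_n)\ne0$. Since $\dim V=n+1$, all elements of $\bigwedge^nV$ are decomposable. Hence $J$ is injective, and thus bijective.

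Trivialize $H$ near $o$ by $\sqrt s$. The elements of $V$ become functions vanishing at $o$, and each of them is, up to a unit, the Jacobian determinant of $n$ elements of $V$. Let $k\ge1$ be the least order of vanishing at $o$ of an element of $V$. Then $k\ge n(k-1)$, which forces $k=1$.

On the other hand $\sum z_i^2=0$. So the image of the differential of $(z_0,\dots,z_n)$ at $o$ is an isotropic subspace of $\C^{n+1}$ and has dimension at most $n/2$. All the Jacobian matrices in question therefore have corank at least $n/2\ge2$ at $o$, and their determinants vanish there to order at least two. This contradicts $k=1$.
\end{proof}

This proves Part (1) of the theorem. For odd $n$ both possible values of $r$ are integers, and Part (2) follows from Proposition \ref{hyperplane} and the next statement.

\begin{proposition}\label{parity}
If $n$ is odd, then $r$ is even.
\end{proposition}

\begin{proof}
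Let $v\in H^{n-1}(Y,\Z/2)$ be the Wu class of middle degree. By Wu's formula \cite[\S11]{MS74}, $v^2$ is the top Stiefel--Whitney class of $Y$. It is non-zero, since $e(Y)=n$ is odd. The class $v$ is a polynomial in the mod $2$ reductions of the Chern classes of $Y$, and these come from $X$ because $c(Y)=c(X)(1+x)^{-1}|_Y$. So there is a class $u\in H^{n-1}(X,\Z)$ whose reduction $\bar u$ restricts to $v$. Then the integer $x\cdot u^2$ is odd.

Wu's formula on $X$ gives
$$c_1(X)\cdot u^2\equiv\mathrm{Sq}^2(\bar u^2)=(\mathrm{Sq}^1\bar u)^2=0\pmod2,$$
since $\bar u$ has an integral lift. Thus $r\,(x\cdot u^2)$ is even, and so is $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(3)]
By Proposition \ref{hyperplane} we may assume $r=\frac{n+1}2$. Then $X$ is Fano with $\Pic(X)\simeq\Z$. The index of $X$ is at most $n+1$, with equality only for $\PP_n$ \cite{KO73}. So if $L$ were not a generator, $Y$ would be a quadric in $\PP_n$. This is impossible since $b_{n-1}(Q_{n-1})=2$.

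If $n=3$, then $Y$ is a del Pezzo surface with $b_2=1$ and $N\simeq K_Y^{-1}$, so $(Y,N)\simeq(\PP_2,\sO(3))$. But by the Lefschetz theorem $H^2(X,\Z)\to H^2(Y,\Z)$ has torsion free cokernel. Hence $n\ge7$.

For the last assertions we use classical Lefschetz theory. Suppose that $Y'\in|Y|$ has an isolated singular point. A smooth member $Y''$ close to $Y'$ meets a small ball around this point in a copy of the Milnor fibre. As $n-1$ is even, the Milnor fibre contains a vanishing cycle of self-intersection $\pm2$. Its class is non-zero in $H_{n-1}(Y'')$ and zero in $H_{n-1}(X)$. This contradicts our assumption, since $Y''$ is isotopic to $Y$.

Finally suppose that $Y'\in|Y|$ meets $Y$ transversally along $Z$. All members of the pencil spanned by $Y$ and $Y'$ are smooth along $Z$. Their singular loci thus avoid the ample divisor $Y$, so they are finite, and hence empty. Consequently the blow-up of $X$ along $Z$ is smooth over $\PP_1$, which gives
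$$e(Z)=2e(Y)-e(X)=n-1.$$
By the Lefschetz theorem $Z$ has the Betti numbers of $\PP_{n-2}$ outside the odd degree $n-2$, and the Euler number shows that $b_{n-2}(Z)=0$. So $H^*(Z)=\Q[x]/(x^{n-1})$, and the pair $(Y,Z)$ satisfies the assumptions of the theorem. Proposition \ref{basic}(3) for this pair gives $r-1\in\{n,\frac n2\}$, whereas $r-1=\frac{n-1}2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
The affine variety $U=X\setminus Y$ has no cohomology above degree $n$. For odd $p<n$ consider the exact sequence
$$0=H^p(X)\to H^p(U)\to H^{p-1}(Y)\to H^{p+1}(X).$$
The last map is injective by the weak and hard Lefschetz theorems. So $U$ has only even cohomology. If $e(U)\le1$, then $U$ is $\Q$-acyclic, and Theorem \ref{thmA}(1) applies.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

Let $X$ and $Y$ be as in Theorem \ref{thmB} and write $n=2m+1$.

\begin{proposition}\label{nodalring}
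$Y$ has exactly one singular point. Further, $L$ is ample, $x^n=2$, $H^2(X,\Z)=\Z x$ and $H^*(X,\Q)=\Q[x]/(x^{n+1})$.
\end{proposition}

\begin{proof}
We use integral coefficients. Let $\delta\ge1$ be the number of singular points. The link of each of them is the unit tangent bundle of $S^{2m}$. Its reduced homology is $\Z/2$ in degree $2m-1$, $\Z$ in degree $4m-1$, and zero otherwise. So if $\mathbb D_Y$ is the dualizing complex, the cone of the map $\Z_Y\to\mathbb D_Y[-4m]$ given by the fundamental class is a sum of $\delta$ skyscraper sheaves $\Z/2$ in degree $2m$.

By our assumption and the universal coefficient theorem, all maps in \eqref{mult} other than $\cap[Y]$ are bijective over $\Z$. It follows that $x\colon H^p(X)\to H^{p+2}(X)$ is bijective for $0\le p<2m$, and that there is an exact sequence
$$0\to H^{2m}(X)\xrightarrow{\ x\ }H^{2m+2}(X)\to(\Z/2)^\delta\to H^{2m+1}(X).$$
In particular $H^2(X)=\Z x$. So $L$ is ample, and $H^1(X)=0$ by Lemma \ref{b1}. Thus $H^{2i}(X)=\Z x^i$ and $H^{2i+1}(X)=0$ for $i\le m$. By duality $H^{2m+2}(X)\simeq H_{2m}(X)\simeq\Z$. Hence $\delta=1$ and $x^{m+1}$ is twice a generator. Poincar\'e duality gives the remaining claims.
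\end{proof}

Again write $c_1(X)=rx$. The system $|Y|$ need not have a smooth member, so we work with the classes $c'=c(X)(1+x)^{-1}$ on $X$. Let $\chi'_y$ be the result of substituting the numbers $x\cdot c'_{i_1}\cdots c'_{i_k}$ for the Chern numbers in the Riemann--Roch expression of $\chi_y$ in dimension $n-1$. If there is a smooth member, then $\chi'_y$ is its $\chi_y$-genus.

\begin{proposition}\label{virtual}
We have $\chi'_y=\chi_y(Q_{n-1})$. Moreover $r=n$ or $r=\frac{n+1}2$.
\end{proposition}

\begin{proof}
Let $\pi\colon\tilde X\to X$ be the blow-up of the singular point of $Y$, with exceptional divisor $E$. The strict transform $\tilde Y$ is smooth of class $\pi^*x-2E$, and
$$c(\tilde X)=\pi^*c(X)\,(1+E)(1-E)^n.$$
Since $E^n=1$ and $E\cdot\pi^*\alpha=0$ for all classes $\alpha$ of positive degree, the difference $\chi_y(\tilde Y)-\chi'_y$ depends only on $n$.

The map $\tilde Y\to Y$ contracts the odd-dimensional quadric $Q_{n-2}$ to a point. Neither $Y$ nor $Q_{n-2}$ has odd rational cohomology, so for $p>0$ we have exact sequences
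$$0\to H^p(Y,\Q)\to H^p(\tilde Y,\Q)\to H^p(Q_{n-2},\Q)\to0.$$
Hence the classes $\pi^*x^i$ $(0\le i\le n-1)$ and $E^i$ $(1\le i\le n-2)$ form a basis of $H^*(\tilde Y,\Q)$. This determines the Hodge numbers of $\tilde Y$. It follows that $\chi'_y$ depends only on $n$. We may therefore compute it for a tangent hyperplane section of $Q_n$, and this gives the first claim.

By \eqref{LW}, the numbers $x\cdot c'_{n-1}$ and $x\cdot c'_1c'_{n-2}$ equal the corresponding Chern numbers of $Q_{n-1}$, which are $n+1$ and $\frac12(n-1)^2(n+1)$. For $a=x\cdot c_{n-1}(X)$ and $b=x^2\cdot c'_{n-2}$ we thus have
$$a=n+1+b,\qquad ra=\tfrac12n(n+1)^2,\qquad(r-1)b=\tfrac12(n-1)^2(n+1).$$
Eliminating $a$ and $b$ gives $(r-n)(2r-n-1)=0$.
\end{proof}

If $r=n$, then $(X,L)\simeq(Q_n,\sO(1))$ by \cite{KO73}, and the singular hyperplane section $Y$ is a tangent one. This proves Part (2) of the theorem.

For Part (1), suppose that $m$ is odd and $r=\frac{n+1}2=m+1$. Then $r$ is even, and
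$$\chi'_1=\sigma(Q_{2m})=1+(-1)^m=0.$$
So the following congruence completes the proof.

\begin{proposition}\label{signature}
If $r$ is even, then $\chi'_1\equiv2$ mod $8$.
\end{proposition}

\begin{proof}
We regard rational cohomology classes as power series in $x$ modulo $x^{n+1}$. Since $x^n=2$, the integral $\int_Xf$ is the coefficient of $x^n$ in $2f$. Let $A(x)$ be the $\hat A$-class of $X$. It is even in $x$, and $\mathrm{td}(X)=e^{rx/2}A(x)$. As $r$ is even,
\begin{equation}\label{integral}
\int_XA(x)\,e^{kx}=\chi\big(X,L^{k-r/2}\big)\in\Z\qquad\text{for all }k\in\Z.
\end{equation}

Put $t=t(x)=e^x+e^{-x}-2=x^2+\cdots$. There is a unique polynomial $h(t)=\sum_{i=0}^mh_it^i$ with
\begin{equation}\label{defh}
2A(x)\equiv(x^2/t)^{m+1}h(t)\pmod{x^{n+1}},
\end{equation}
and $h_0=2$. The odd part of $t^j(e^x-1)$ is $t^j\sinh x$, and $dt=2\sinh x\,dx$. Hence for $0\le j\le m$
$$\int_XA(x)\,t^j(e^x-1)=\tfrac12\Res_{x=0}\,h(t)\,t^{j-m-1}\,dt=h_{m-j},$$
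where we used that $t$ vanishes to order two. By \eqref{integral}, $h$ has integer coefficients.

Let $\mathcal L$ be Hirzebruch's $L$-class of $X$, so that $\chi'_1=\int_X\mathcal L\tanh x$. Applying the classical identity
$$\frac{\xi}{\tanh\xi}=\Big(\frac{\xi}{\sinh\xi}\Big)^2\Big(\frac{2\xi}{\sinh2\xi}\Big)^{-1}$$
to the Chern roots gives $\mathcal L=A(2x)^2/A(4x)$. With $w=\tanh x$ we have
$$t(2x)=\frac{4w^2}{1-w^2},\qquad t(4x)=\frac{16w^2}{(1-w^2)^2}.$$
So \eqref{defh} yields
$$2\mathcal L\equiv(x/w)^{n+1}\,G\pmod{x^{n+1}},\qquad G=\frac{h(t(2x))^2}{h(t(4x))},$$
and therefore
$$\chi'_1=\Res_{x=0}\frac{G\,dx}{w^n}=\Res_{w=0}\frac{G\,dw}{w^n(1-w^2)}.$$

Since $h\in\Z[t]$ and $h_0=2$, we can write $h(t(2x))=2(1+2\alpha)$ and $h(t(4x))=2(1+8\beta)$ with $\alpha,\beta\in w^2\Z[[w^2]]$. Thus
$$G=\frac{2(1+2\alpha)^2}{1+8\beta}\in2+8\,\Z[[w^2]].$$
As $n-1$ is even, the coefficient of $w^{n-1}$ in $G/(1-w^2)$ is congruent to $2$ modulo $8$.
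\end{proof}

\end{document}
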